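\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{A short proof that smooth toric varieties are defined over the
field with one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\Fun{{\mathbb F}_1}
\def\aa{{\mathfrak a}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\D{\Delta}
\def\s{\sigma}
\def\vp{\varphi}
\def\ra{\rightarrow}
\def\Hom{{\rm Hom}}
\def\Spec{{\rm Spec}\,}
\def\qed{\hfill q.e.d.}

\begin{document}

\maketitle

In Soul\'e's approach to the ``field with one element'' \cite{So}, an
affine variety over $\Fun$ consists of finite sets of points and of a
complex algebra of functions. Together they must determine a scheme over
$\Z$ through a universal property. The main theorem of \cite{So} says that
every smooth toric variety is obtained in this way, chart by chart. Its
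substance is that a continuous function on a compact torus, subject to an
integrality condition at the roots of unity, has to be a Laurent
polynomial.

The purpose of this note is to give a simpler proof of that theorem. We
interpolate the function at the $n$-th roots of unity by an integral
Laurent polynomial $P_n$, and observe that
$$
P_{2n} = P_n \qquad \hbox{for large } n \, .
$$
Indeed, a monomial of $P_{2n}$ with a large exponent would make the function
jump by more than $1$ between two neighbouring roots of unity. So the
function is equal to $P_n$. No integral, Fourier series or approximation
theorem is involved. Besides uniform continuity, the only analysis used is
the maximum principle and the holomorphy of uniform limits. The rest of the
theorem follows directly from the definitions, and no proposition of
\cite{So} is needed.

Section~1 describes earlier work and Section~2 recalls the definitions.
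Section~3 contains three short lemmas, and the theorem is proved in
Section~4. The last section, on which the proof does not depend, deals with
a second reading of the statement.

\section{Some history}

\subsection{ \ } The proof in \cite[5.1]{So} begins with morphisms to the
affine line. The Fourier coefficients of the corresponding function are
limits of Riemann sums, which are integers. Their decay shows that almost
all of them vanish, holomorphy removes those of negative index, and the
function is then recovered from its coefficients. A general affine target
is handled by embedding it in an affine space, removing the torsion of its
coordinate ring and using Zariski density. Part ii) of the theorem is
deduced from a gluing theorem and a theorem on changing the algebra
(Propositions 5 and 4 of \cite{So}), once affine varieties have been
embedded among general ones (Propositions 2 and 3).

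\subsection{ \ } Connes and Consani \cite{CC} adapted this proof to a
variant of the theory in which the algebra is replaced by a complex variety.
There the function is a Laurent polynomial from the outset, and its
coefficients are again computed by Riemann sums. L\'opez Pe\~na and
Lorscheid restate Soul\'e's theorem \cite[Theorem 3.6]{LL}. They also build
models over $\Fun$ for all affinely torified varieties from their
decompositions into tori \cite[Theorem 3.11]{LL}. The variants of the
theory are surveyed in \cite{LL2}.

\subsection{ \ } The test points $x_n$ of 4.4 are Soul\'e's, and so is the
idea of evaluating on identity morphisms and gluing, used in 4.3. Working
with the whole coordinate ring of the target at once, as in 4.4, is what
Connes and Consani do for ${\mathbb G}_m$. Bounding a coefficient by
comparing a function with a translate is a classical device of harmonic
analysis. I have not found the doubling argument of Lemma~1 in the
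literature.

\section{Definitions}

These are the definitions of \cite[\S 3]{So}. Rings are commutative and
homomorphisms are unital. A variety over $\Z$ is a scheme of finite type.
Let $\cR$ be the category of rings whose additive group is free of finite
rank. For $R \in \cR$ the group $\mu(R)$ of roots of unity is finite, being
a torsion subgroup of some ${\rm GL}_k(\Z)$.

\subsection{Definition 1.} A {\it gadget} (``truc'') $X$ consists of a
functor $R \mapsto X(R)$ from $\cR$ to sets, a $\C$-algebra $\aa_X$, and
$\C$-algebra homomorphisms $e_{x,\s} : \aa_X \ra \C$, for $x \in X(R)$ and
$\s : R \ra \C$, such that $e_{u(x),\s} = e_{x,\s \circ u}$ for every arrow
$u$ of $\cR$. It is {\it finite} if all the sets $X(R)$ are finite. A
{\it morphism} $\vp : X \ra Y$ is a natural transformation together with a
$\C$-algebra homomorphism $\vp^* : \aa_Y \ra \aa_X$ such that
$e_{\vp(x),\s} = e_{x,\s} \circ \vp^*$. It is an {\it immersion} if $\vp^*$
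and all the maps $X(R) \ra Y(R)$ are injective.

A variety $V$ over $\Z$ gives a gadget, with points $V(R)$, algebra
$\cO(V_\C)$, and $e_{x,\s}$ the evaluation at $\s(x) \in V(\C)$.

\subsection{Definition 2.} An {\it affine variety over} $\Fun$ is a finite
gadget $A$ with an immersion $i_A : A \ra A_\Z$ into an affine variety over
$\Z$, such that every morphism from $A$ to an affine variety $V$ over $\Z$
equals $\vp_\Z \circ i_A$ for a unique algebraic morphism
$\vp_\Z : A_\Z \ra V$.

These gadgets form a full subcategory $\cA$. An arrow $g : A \ra A'$ of
$\cA$ has a unique algebraic extension $g_\Z$ with
$g_\Z \circ i_A = i_{A'} \circ g$.

\subsection{Definition 3.} An {\it object over} $\Fun$ consists of a
contravariant functor $A \mapsto X(A)$ from $\cA$ to sets, a $\C$-algebra
$\aa_X$, and homomorphisms $e_x : \aa_X \ra \aa_A$ for $x \in X(A)$, such
that $e_{g^*x} = g^* \circ e_x$ for every arrow $g$ of $\cA$. Morphisms and
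immersions are defined as above, with the condition
$e_{\vp(x)} = e_x \circ \vp^*$. A variety $V$ over $\Z$ gives an object,
with $V(A) = \Hom(A_\Z,V)$, algebra $\cO(V_\C)$, and
$e_x = i_A^* \circ x^*$.

A {\it variety over} $\Fun$ is an object $X$ with an immersion
$i : X \ra X_\Z$ into a variety over $\Z$, such that every morphism from
$X$ to a variety $V$ over $\Z$ equals $\vp_\Z \circ i$ for a unique
algebraic morphism $\vp_\Z : X_\Z \ra V$. In both the affine and the
general case one writes $X_\Z = X \otimes_{\Fun} \Z$.

\section{Some properties}

\subsection{ \ } Let $\T \subset \C^d$ be the product of $d$ unit circles,
$\mu_n \subset \C$ the group of $n$-th roots of unity, and
$I_n = \Z^d \cap (-n/2,n/2]^d$. If $Q = \sum_{m \in I_n} c_m z^m$, then
$c_m$ is the average of $Q(z) z^{-m}$ over the finite group $\mu_n^d$.
Hence
\begin{equation}\label{coef}
|c_m| \leq \max_{\mu_n^d} |Q| \, .
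\end{equation}
In particular a Laurent polynomial vanishing on $\T$ is zero.

\medskip

\noindent {\bf Lemma 1.} {\it Let $f : \T \ra \C$ be continuous. Suppose
that, for every $n \geq 1$, $f$ agrees on $\mu_n^d$ with a Laurent
polynomial $P_n$ with integer coefficients. Then $f$ is a Laurent
polynomial with integer coefficients.}

\medskip

\noindent {\bf Proof.} Reducing exponents modulo $n$, we may take those of
$P_n$ in $I_n$. By (\ref{coef}) this determines $P_n$. By uniform
continuity, for all large $n$, multiplying one coordinate by
$\omega = e^{i\pi/n}$ changes $f$ by less than $1$. Fix such an $n$ and an
index $j$, and write $P_{2n} = \sum_{m \in I_{2n}} c_m z^m$. Since
$\omega \in \mu_{2n}$, the polynomial
$$
P_{2n}(z_1,\ldots,\omega z_j,\ldots,z_d) - P_{2n}(z)
= \sum_{m \in I_{2n}} (\omega^{m_j} - 1) \, c_m \, z^m
$$
has modulus less than $1$ on $\mu_{2n}^d$. So
$|\omega^{m_j} - 1| \, |c_m| < 1$ by (\ref{coef}). If
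$n/2 \leq |m_j| \leq n$, then $|\omega^{m_j} - 1| \geq \sqrt 2$, and the
integer $c_m$ is zero.

Thus the exponents of $P_{2n}$ lie in $I_n$. As $P_{2n} = f$ on $\mu_n^d$,
we get $P_{2n} = P_n$. This holds for all large $n$, so
$P_n = P_{2n} = P_{4n} = \cdots$. Therefore $f = P_n$ on the dense set
$\bigcup_k \mu_{2^k n}^d$, hence on $\T$. \qed

\subsection{ \ } For $0 \leq r \leq d$, let $C_r \subset \C^d$ be the
product of $r$ closed unit discs and $d-r$ unit circles. Let $\aa_r$ be the
algebra of continuous functions on $C_r$ which, for fixed
$z_{r+1},\ldots,z_d$, are holomorphic on the open polydisc.

A function $f \in \aa_r$ is the uniform limit of
$f(tz_1,\ldots,tz_r,z_{r+1},\ldots,z_d)$ as $t$ increases to $1$. So when
some of $z_1,\ldots,z_r$ are fixed, even on the circle, $f$ remains
holomorphic in the others. Consequently restriction maps $\aa_r$ to $\aa_s$
for $s \leq r$. Also, by the maximum principle applied to one variable at a
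time, a function of $\aa_r$ vanishing on $\T$ is zero.

\medskip

\noindent {\bf Lemma 2.} {\it If $f \in \aa_r$ agrees on $\T$ with a
Laurent polynomial $P$, then $P$ contains no negative power of
$z_1,\ldots,z_r$, and $f = P$ on $C_r$.}

\medskip

\noindent {\bf Proof.} Take the least $k_1,\ldots,k_r \geq 0$ such that
$Q = z_1^{k_1} \cdots z_r^{k_r} P$ contains no such power. Then
$z_1^{k_1} \cdots z_r^{k_r} f = Q$ on $\T$, hence on $C_r$. If $k_j > 0$,
the Laurent polynomial $Q|_{z_j=0}$ is nonzero by minimality, yet it
vanishes whenever the other variables have modulus $1$. This is impossible,
so all the $k_j$ are zero. \qed

\subsection{ \ } The next lemma serves only to check that the object in
part ii) of the theorem is well defined.

\medskip

\noindent {\bf Lemma 3.} {\it If $A \in \cA$, the evaluations $e_{y,\s}$
separate the elements of $\aa_A$.}

\medskip

\noindent {\bf Proof.} Let $K$ be their common kernel, and $\alpha \in K$.
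Sending all points to $0$ and the coordinate function to $\alpha$ defines a
morphism $A \ra {\mathbb A}^1_\Z$. By Definition~2, $\alpha$ lies in the
image of the countable ring $\cO(A_\Z)$. So the complex vector space $K$ is
countable, hence zero. \qed

\section{Toric varieties}

\subsection{ \ } Let $\D$ be a regular fan in a lattice $N$ of rank $d$,
with dual lattice $M$. For $\tau \in \D$ put $\cS_\tau = \tau^* \cap M$ and
$U_\tau = \Spec \Z[\cS_\tau]$, and write $\chi^m$ for the function given by
$m \in \cS_\tau$. The toric variety $\PP(\D)$ is covered by the open
immersions $\iota_\tau : U_\tau \ra \PP(\D)$, and
$U_\tau \cap U_{\tau'} = U_{\tau \cap \tau'}$ \cite{Fu}. Following
\cite[5.1]{So}, set
\begin{align*}
X_\tau(R) &= \{ x \in U_\tau(R) : \chi^m(x) \in \mu(R) \cup \{0\}
\hbox{ for all } m \in \cS_\tau \} \, , \\
C_\tau &= \{ x \in U_\tau(\C) : |\chi^m(x)| \leq 1
\hbox{ for all } m \in \cS_\tau \} \, .
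\end{align*}
By regularity, $\tau$ is spanned by the first $r$ vectors of a basis of
$N$. The dual basis gives coordinates in which
$$
\Z[\cS_\tau] = \Z[z_1,\ldots,z_r,z_{r+1}^{\pm 1},\ldots,z_d^{\pm 1}] \, ,
\qquad C_\tau = C_r \, .
$$
Put $\aa_\tau = \aa_r$. Another such basis only permutes $z_1,\ldots,z_r$,
multiplies them by monomials in the remaining variables, and changes the
latter among themselves. So $\aa_\tau$ does not depend on the basis.

With evaluation at the points $\s(x) \in C_\tau$, we obtain a finite gadget
$X_\tau$. Inclusion of points and restriction of functions give an
immersion $i_\tau : X_\tau \ra U_\tau$. By 3.2 they also give a morphism
$X_\rho \ra X_\tau$ for each face $\rho$ of $\tau$.

\subsection{ \ } Let $\aa_\D$ be the algebra of continuous functions on
$C_\D = \bigcup_\tau C_\tau \subset \PP(\D)(\C)$ whose restriction to each
$C_\tau$ lies in $\aa_\tau$. For $A \in \cA$, a morphism of gadgets
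$g : A \ra X_\tau$ gives, by Definition~2 applied to $i_\tau \circ g$, an
algebraic morphism $g_\Z : A_\Z \ra U_\tau$. Put
\begin{equation}\label{points}
X(\D)(A) = \{ \iota_\tau \circ g_\Z : \tau \in \D , \ g : A \ra X_\tau \}
\subset \Hom(A_\Z,\PP(\D))
\end{equation}
(see 5.1 about this formula). For $x = \iota_\tau \circ g_\Z$ and
$f \in \aa_\D$, put $e_x(f) = g^*(f|_{C_\tau})$. The value of $e_{y,\s}$ on
this element is $f(\s(x(y)))$, so by Lemma~3 it depends only on $x$ and $f$.

This defines an object $X(\D)$ with algebra $\aa_\D$. Inclusion and
restriction give a morphism $i : X(\D) \ra \PP(\D)$, because
$g^* \circ i_\tau^* = i_A^* \circ g_\Z^*$. It is an immersion, since a
regular function on $\PP(\D)_\C$ is a Laurent polynomial, determined by its
values on $\T = C_{\{0\}}$.

\medskip

\noindent {\bf Theorem 1} (Soul\'e){\bf .} i) {\it For every
$\tau \in \D$, the gadget $X_\tau$ is an affine variety over $\Fun$, and
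$X_\tau \otimes_{\Fun} \Z = U_\tau$.}

\smallskip

\noindent ii) {\it The object $X(\D)$ is a variety over $\Fun$, and
$X(\D) \otimes_{\Fun} \Z = \PP(\D)$.}

\subsection{Proof that i) implies ii).} Let $\vp : X(\D) \ra V$ be a
morphism to a variety over $\Z$. By i), $X_\tau$ belongs to $\cA$, and
$\iota_\tau \in X(\D)(X_\tau)$. Put
$\psi_\tau = \vp(\iota_\tau) \in \Hom(U_\tau,V)$. For every
$g : A \ra X_\tau$, naturality gives
\begin{equation}\label{nat}
\vp(\iota_\tau \circ g_\Z) = \psi_\tau \circ g_\Z \, .
\end{equation}
Taking for $g$ the morphism $X_\rho \ra X_\tau$ of a face, we find
$\psi_\rho = \psi_\tau|_{U_\rho}$. So the $\psi_\tau$ glue to a morphism
$\psi : \PP(\D) \ra V$, and (\ref{nat}) says that $\vp = \psi \circ i$ on
points. For $h \in \cO(V_\C)$ and each $\tau$,
$$
(\vp^* h)|_{C_\tau} = e_{\iota_\tau}(\vp^* h) = e_{\psi_\tau}(h)
= (h \circ \psi)|_{C_\tau} \, ,
$$
so $\vp = \psi \circ i$ on functions too. Finally, $\psi$ is unique,
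because $\psi \circ \iota_\tau$ has to be $\vp(\iota_\tau)$.

\subsection{Proof of i).} Let $\vp : X_\tau \ra V = \Spec B$ be a morphism.
For $b \in B$ put $f_b = \vp^*(b \otimes 1) \in \aa_\tau$. If
$x \in X_\tau(R)$, then $\vp(x)$ is a homomorphism $B \ra R$, and
Definition~1 says that
\begin{equation}\label{comp}
\s\bigl(\vp(x)(b)\bigr) = f_b(\s(x)) \qquad
\hbox{for all } \s : R \ra \C \, .
\end{equation}
Take $R = \Z[z_1,\ldots,z_d]/(z_1^n - 1,\ldots,z_d^n - 1)$ and the point
$x_n = (z_1,\ldots,z_d)$. As $\s$ varies, $\s(x_n)$ runs through $\mu_n^d$.
By (\ref{comp}), any integral polynomial representing $\vp(x_n)(b)$ agrees
with $f_b$ on $\mu_n^d$. Lemmas 1 and 2 now show that $f_b$ lies in the
subring $\Z[\cS_\tau]$ of $\aa_\tau$. The ring homomorphism $b \mapsto f_b$
therefore defines a morphism $\psi : U_\tau \ra V$, and it is the only one
with $\vp^* = i_\tau^* \circ \psi^*$.

It remains to see that $\vp(x) = \psi(x)$ for $x \in X_\tau(R)$. By
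(\ref{comp}) these two homomorphisms $B \ra R$ agree after composition with
any $\s$. The point $x$ is defined over the subring generated by $\mu(R)$,
which is in $\cR$, so by naturality we may assume that this subring is $R$.
Then $R \otimes \C$ is a quotient of the group algebra $\C[\mu(R)]$, hence
a product of copies of $\C$. As $R \subset R \otimes \C$, the homomorphisms
$\s$ separate the elements of $R$, and $\vp(x) = \psi(x)$. \qed

\section{Remarks}

\subsection{ \ } In the arXiv text of \cite{So}, the set of $A$-points of
$X(\D)$ is written
$$
X'(A) = \bigcup_\tau \Hom(A_\Z,U_\tau) \, ,
$$
and formula (13) there identifies it with (\ref{points}). The two sets can
differ. For the fan of the affine line and $A = \Spec \Z$, the set
(\ref{points}) is $\{0,\pm 1\}$, whereas $X'(A) = \Z$. Moreover the point
$2$ admits no evaluation with $z \mapsto 2$, since $z - 2$ is invertible in
$\aa_\D$. So for general fans the intended set must be (\ref{points}). It
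is the one produced by the gluing in \cite{So}, and the one described for
projective space in \cite[5.2.4]{So}.

However, $X'$ does carry evaluations in some cases, for instance when
$\aa_\D = \C$. The theorem then holds for $X'$ as well.

\medskip

\noindent {\bf Proposition 1.} {\it Suppose that the evaluations of $X(\D)$
extend to $X'$, making $(X',\aa_\D)$ an object over $\Fun$ for which
inclusion and restriction define a morphism to $\PP(\D)$. Then this object
is a variety over $\Fun$, with extension of scalars $\PP(\D)$.}

\medskip

\noindent {\bf Proof.} Let $\vp : (X',\aa_\D) \ra V$ be a morphism. By
Theorem~1, its restriction to $X(\D)$ comes from a unique
$\psi : \PP(\D) \ra V$. We have only to show that
$\vp(\iota_\tau \circ x) = \psi \circ \iota_\tau \circ x$ for $A \in \cA$
and $x : A_\Z \ra U_\tau$. Let $Y$ be the finite gadget with points
$Y(R) = X_\tau(R) \cup x(A(R)) \subset U_\tau(R)$, algebra $\C[\cS_\tau]$,
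and the evaluations of $U_\tau$. It receives morphisms from $X_\tau$ and
from $A$.

We claim that $Y \in \cA$, with $Y_\Z = U_\tau$. Let $\theta : Y \ra W$ be
a morphism to an affine variety over $\Z$. Its composites with
$X_\tau \ra Y$ and $A \ra Y$ come from unique morphisms $u : U_\tau \ra W$
and $v : A_\Z \ra W$. Since $i_\tau^*$ is injective, $\theta^* = u^*$.
Since $i_A^*$ is injective, it follows that $v$ and $u \circ x$ agree over
$\C$. They therefore agree on $R$-points, because $R \subset R \otimes \C$.
So $\theta$ coincides with $u$ on all of $Y(R)$, which proves the claim.

Now $\iota_\tau \in X'(Y)$. Naturality along $X_\tau \ra Y$ shows that
$\vp$ sends this element to $\psi \circ \iota_\tau$. Naturality along
$A \ra Y$ then gives the required equality. \qed

\subsection{ \ } The category $\cR$ contains non-reduced rings, such as
$\Z[\varepsilon]/(\varepsilon^2)$, whose elements are not separated by the
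homomorphisms to $\C$. Such a separation is invoked in \cite[5.1]{So}.
Passing to the subring generated by $\mu(R)$, as in 4.4, covers these rings
too.

\end{document}
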